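# Pointwise equivalences of noncommutative functions: germs, norms and operator spectra

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shamovich and Volčič characterized the pairs of noncommutative polynomials whose matrix values have equal ranks, equal spectra, equal similarity classes or equal norms. We solve all four problems for germs of uniformly analytic noncommutative functions. We extend the norm theorem to arbitrary noncommutative functions on arbitrary open noncommutative sets, with one necessary exception. We also prove a Nullstellensatz for invertibility on Hilbert space, which classifies operator isospectral polynomials.

## 1. Introduction

### Known results

Let $\mathcal P=\mathbb C\langle x_1,\dots,x_n\rangle$. Polynomials $f,g$ are *stably associated* if $\mathcal P/\mathcal Pf\cong\mathcal P/\mathcal Pg$. Shamovich and Volčič [SV, Theorem 1.2] proved that the values of $f,g\in\mathcal P$ at all matrix tuples

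1. have equal ranks if and only if $f,g$ are stably associated;
2. have equal spectra if and only if $fa=ag$ for some $a\ne0$ (first proved in [Vo]);
3. are similar if and only if $f=g$;
4. have equal operator norms if and only if $g=\zeta f$ with $|\zeta|=1$.

They also showed that isospectral polynomials are joined by a chain of *elementary moves* $\lambda+ab\mapsto\lambda+ba$, and that arbitrarily long chains can be needed.

The strongest later extension I know is due to Klep and Volčič [KV, Corollary B]. They extend (4) to rational functions and show that isospectral rational functions are conjugate in the free skew field. There are related conjugacy theorems for automorphisms of noncommutative balls [Sh] and for certain formal Lie series [AKKN].

The introduction of [SV] asks for:

- versions of (1) and (2) for the ring of germs of [KVV];
- a version of (4) on operator space balls and matrix convex sets;
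- an algebraic description of operator isospectrality.

Theorems A, B and C answer these questions.

### New results

Let $\mathcal F$ be the algebra of formal series $f=\sum_w f_ww$ in $x_1,\dots,x_n$. Put $\|f\|_r=\sum_w|f_w|r^{|w|}$ and
$$\mathcal O=\{f\in\mathcal F:\|f\|_r<\infty\text{ for some }r>0\}.$$
This is the ring of uniformly analytic germs at $0$ of [KVV]. A property holds *near $0$* if, for each $k$, it holds on some neighbourhood of $0$ in $M_k(\mathbb C)^n$. A tuple is *nilpotent* if all sufficiently long words vanish on it. Every nilpotent tuple is similar to arbitrarily small ones.

**Theorem A.** *Let $f,g\in\mathcal O$.*

**(i)** *$f(X)$ and $g(X)$ have equal ranks near $0$ if and only if $g=ufv$ for units $u,v\in\mathcal O$. Equality of ranks on nilpotent tuples suffices.*

**(ii)** *$f(X)$ and $g(X)$ have equal spectra near $0$ if and only if $f=\lambda+ab$ and $g=\lambda+ba$ for some $\lambda\in\mathbb C$ and $a,b\in\mathcal O$.*

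**(iii)** *$f(X)$ and $g(X)$ are similar near $0$ if and only if $g=u^{-1}fu$ for a unit $u\in\mathcal O$. It suffices to have equal spectra near $0$ and similarity on nilpotent tuples.*

**(iv)** *$\|f(X)\|=\|g(X)\|$ near $0$ if and only if $g=\zeta f$ with $|\zeta|=1$.*

Thus one elementary move always suffices for germs. Conjugacy in (iii) cannot be replaced by equality, as $x(1+y)$ and $(1+y)x$ show.

Parts (i)–(iii) also hold in $\mathcal F$. There, ranks and similarity are tested on nilpotent tuples, and isospectrality means equality of characteristic polynomials on generic matrices. The proofs are the same, with the convergence arguments omitted.

An *open nc set* is a set of matrix tuples that is closed under direct sums and open in each size. An *nc function* on it preserves sizes, direct sums and similarities. Call an nc function *quadratic* if it is annihilated by a nonzero scalar polynomial of degree at most $2$.

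**Theorem B.** *Let $f,g$ be nc functions on an open nc set, with $\|f(X)\|=\|g(X)\|$ for all $X$. Unless both are quadratic, $g=\zeta f$ for a constant $\zeta$ of modulus $1$.*

No continuity or connectedness is assumed. Theorem B contains the operator norm theorems of [SV] and [KV]. Section 5 shows that the exception is necessary, and that it disappears for analytic functions on open matrix convex sets.

Call a factorization $f=b_1\cdots b_\ell$ into nonconstant polynomials *orthogonal* if, for all $i,j$, every nonzero homomorphism $\mathcal P/\mathcal Pb_i\to\mathcal P/\mathcal Pb_j$ is an isomorphism. Factorizations into irreducibles are examples. The *blocks* of $f$ are the stable association classes of the factors in a shortest orthogonal factorization. We show that this set of classes is independent of the factorization chosen.

**Theorem C.** *For nonconstant $f,g\in\mathcal P$, the following are equivalent.*

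**(a)** *For $X\in B(\ell^2)^n$, invertibility of $f(X)$ implies invertibility of $g(X)$.*

**(b)** *The same implication holds for linear operators on every complex vector space.*

**(c)** *$g$ is a product of polynomials whose classes are blocks of $f$.*

*The equivalence of (a) and (b) also holds for rectangular matrices over $\mathcal P$.*

*Consequently, $f(X)$ and $g(X)$ have equal spectra for all $X\in B(\ell^2)^n$ if and only if $f-\lambda$ and $g-\lambda$ have the same blocks for every $\lambda\in\mathbb C$.*

## 2. Power series and rank equivalence

The order of a nonzero series is the least length of a word occurring in it. Orders add under multiplication. Write $\mathfrak m^N$ for the ideal of series of order at least $N$. In both $\mathcal F$ and $\mathcal O$, the units are the series with nonzero constant term.

Both rings are stable under the maps
$$L_wp=\sum_u p_{wu}u,\qquad R_wp=\sum_u p_{uw}u.$$
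Comparing coefficients gives
$$R_w(pq)=p\,R_wq+\sum_{w=w'w'',\ w'\ne1}q_{w''}R_{w'}p.\tag{1}$$
Thus $R_w(pq)=pR_wq$ when $\operatorname{ord}q\ge|w|$. Likewise $L_w(pq)=(L_wp)q$ when $\operatorname{ord}p\ge|w|$.

Part (a) of the next lemma is Cohn's rigidity of $\mathcal F$; see [Co].

**Lemma 1.** (a) *Suppose $pq=p'q'\ne0$ in $\mathcal F$. If $\operatorname{ord}p\ge\operatorname{ord}p'$, then $p\in p'\mathcal F$. If $\operatorname{ord}q\ge\operatorname{ord}q'$, then $q\in\mathcal Fq'$.*

(b) *If $p\in\mathcal F$, $0\ne q\in\mathcal O$, and $pq$ or $qp$ lies in $\mathcal O$, then $p\in\mathcal O$.*

*Proof.* Let $w$ be a shortest word in $q$. Then $R_wq$ is a unit and $p=R_w(pq)(R_wq)^{-1}$. This proves (b) for $pq$. In the first case of (a), $\operatorname{ord}q'\ge|w|$, so $R_w(pq)=p'R_wq'$. The remaining cases are symmetric. ∎

**Lemma 2.** *A decreasing sequence of nonempty, $\mathfrak m$-adically closed affine subspaces of $\mathcal F^r$ has nonempty intersection.*

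*Proof.* For each $N$, their images in the finite-dimensional space $(\mathcal F/\mathfrak m^N)^r$ stabilize. The stable image for $N+1$ maps onto that for $N$. A compatible sequence of points defines an element in the closure of every subspace. ∎

**Proof of Theorem A(i).** Only the forward implication needs proof. Assume equality of ranks on nilpotent tuples. Evaluation at $0$ settles the case of units, so let $f(0)=g(0)=0$.

As in [SV], we use Auslander's theorem [Bo]: finite-dimensional modules $M,M'$ over a finite-dimensional algebra are isomorphic if $\dim\operatorname{Hom}(M,V)=\dim\operatorname{Hom}(M',V)$ for all finite-dimensional $V$.

A finite-dimensional module $V$ over $A=\mathcal F/\mathfrak m^N$ is given by a nilpotent tuple $X$, and $\operatorname{Hom}(A/Af,V)\cong\ker f(X)$. Hence $A/Af\cong A/Ag$ for every $N$. In particular $f,g$ have the same order, which we may assume finite.

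An isomorphism sends $1$ to the class of a unit $v$ with $fv\in Ag$. So all the affine spaces
$$\{(p,v)\in\mathcal F^2: v(0)=1,\ fv-pg\in\mathfrak m^N\}$$
are nonempty. Lemma 2 gives $fv=pg$ with $v$ a unit of $\mathcal F$. Comparing orders shows that $p$ is a unit too.

It remains to make the units convergent. Let $w$ be a shortest word in $g$ and put $U=R_wg$, a unit of $\mathcal O$. By (1), $pU=fR_wv+q$ with $q\in\mathcal O$. Set
$$c=(R_wv)U^{-1},\qquad p'=p-fc=qU^{-1},\qquad v'=v-cg.$$
Then $p'\in\mathcal O$ and $fv'=p'g$, so $v'\in\mathcal O$ by Lemma 1(b). The constant terms are unchanged, so $p',v'$ are units. ∎

## 3. Isospectral germs

The second derivative of a simple eigenvalue will give a relation between the powers of $f$ and those of $g$. We first show that any such relation yields an intertwiner.

### A lemma on sequences

Consider sequences $(s_m)$ in $\mathcal F$, defined for large $m$ and identified when they eventually agree. For $0\ne f\in\mathcal O$ with $f(0)=0$, let $\mathcal U_f$ be the linear span of the sequences $(bf^{m-k}c)_m$ with $b,c\in\mathcal O$ and $k\in\mathbb Z$.

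**Lemma 3.** *If $\mathcal U_f\cap\mathcal U_g\ne0$, then $fa=ag$ for some nonzero $a\in\mathcal O$.*

*Proof.* Let $\mathcal D$ be the algebra of operators on sequences generated by the left multiplications by $\mathcal O$, the maps $L_w$, and the shift $(\sigma s)_m=s_{m+1}$ and its inverse. For $0\ne c\in\mathcal O$, put
$$U_{f,c}=\{(bf^{m-k}c)_m:b\in\mathcal O,\ k\in\mathbb Z\}.$$
This is a vector space, since any two elements can be written with the same $k$. For large $m$,
$$L_w(bf^{m-k}c)=L_w(bf^{|w|})\,f^{m-k-|w|}c.$$
So $U_{f,c}$ is a $\mathcal D$-module, and right multiplication by $c$ is an isomorphism $U_{f,1}\to U_{f,c}$.

The module $U_{f,1}$ is simple. Indeed, if $w$ is a shortest word in $b\neq0$, then $L_w(bf^{m-k})=(L_wb)f^{m-k}$, and $L_wb$ is a unit.

Thus $\mathcal U_f$ is a sum of copies of the simple module $U_{f,1}$, and likewise for $g$. A nonzero intersection forces $U_{f,1}\cong U_{g,1}$. An isomorphism sends $(f^m)$ to some $(ag^{m-k})$ with $a\ne0$. The operator $\sigma-f$ kills the first sequence, so it kills the second. Hence $ag=fa$. ∎

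### The Hessian of an eigenvalue

We use [BV, Corollary 2.10]: for every sufficiently large $N$, a nonconstant polynomial has a value in $M_N(\mathbb C)$ with $N$ distinct eigenvalues.

Let $f\in\mathcal O$ have order $d\ge1$ and lowest homogeneous part $f_d$. By that result and homogeneity, there is $Y\in M_N(\mathbb C)^n$ such that $1$ is a simple eigenvalue of $f_d(Y)$.

The matrix $\theta^{-d}f(\theta Y)$ is holomorphic at $\theta=0$, with value $f_d(Y)$. So $f(\theta Y)$ has a holomorphic eigenvalue $\theta^d(1+O(\theta))$, simple for small $\theta\neq0$. Choose $\theta=\theta(\varepsilon)=\varepsilon+O(\varepsilon^2)$ so that this eigenvalue equals
$$t:=\varepsilon^d.$$
Put $Y_\varepsilon=\theta(\varepsilon)Y$. Let $\omega(\varepsilon)$ and $v(\varepsilon)$ be corresponding row and column eigenvectors, holomorphic at $0$, with $\omega v=1$.

Fix columns $K_1,\dots,K_n$ and rows $H_1,\dots,H_n$ of length $N$. For $p\in\mathcal F$, define elements of $\mathcal F[[\varepsilon]]$ by summing over all words and letters:
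$$\begin{aligned}
B(p)&=\sum p_{ux_iw}\,\big(\omega\,u(Y_\varepsilon)K_i\big)\,w,\\
C(p)&=\sum p_{wx_ju}\,\big(H_j\,u(Y_\varepsilon)v\big)\,w,\\
E(p)&=\sum p_{ux_iwx_ju'}\,\big(\omega\,u(Y_\varepsilon)K_i\big)\big(H_j\,u'(Y_\varepsilon)v\big)\,w.
\end{aligned}$$
Finally, define a series in $x$ with coefficients in $\mathbb C((\varepsilon))$:
$$\Phi_f=E(f)+B(f)(t-f)^{-1}C(f).$$
Its coefficient $[\varepsilon^j]\Phi_f$ is an element of $\mathcal F$.

**Lemma 4.** *Suppose $f,g\in\mathcal O$ have order $d$ and equal characteristic polynomials near $0$. Form $\Phi_g$ from the same $Y_\varepsilon,K,H$, using eigenvectors of $g(Y_\varepsilon)$. Then $\Phi_f=\Phi_g$.*

*Proof.* Let $X$ be a tuple of generic $k\times k$ matrices, $\varphi$ a constant row, $\xi$ a constant column, and $s$ an indeterminate. Put
$$Z_i=\begin{pmatrix}\theta(\varepsilon)Y_i&sK_i\varphi\\ s\xi H_i&X_i\end{pmatrix}.$$
Work over the complete local ring $\mathbb C((\varepsilon))[[X,s]]$. Modulo its maximal ideal, $f(Z)$ is $f(Y_\varepsilon)\oplus0$, which has $t$ as a simple eigenvalue. By Hensel's lemma, $t$ lifts to a unique root $\lambda$ of the characteristic polynomial of $f(Z)$.

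Expanding words gives
$$f(Z)\equiv\begin{pmatrix}f(Y_\varepsilon)+s^2P&sQ\\ sQ'&f(X)+s^2P'\end{pmatrix}\pmod{s^3},$$
where
$$\omega Pv=\varphi E(f)(X)\xi,\qquad \omega Q=\varphi B(f)(X),\qquad Q'v=C(f)(X)\xi.$$
Take an eigenvector $(v_1,v_2)$ for $\lambda$ that equals $(v,0)$ at $s=0$. The second block row gives $v_2\equiv s(t-f(X))^{-1}Q'v\pmod{s^2}$. Multiplying the first block row by $\omega$ then gives
$$\lambda\equiv t+s^2\varphi\,\Phi_f(X)\,\xi\pmod{s^3}.$$
The same root $\lambda$ arises from $g$. Since $k,\varphi,\xi$ are arbitrary, and generic matrices of all sizes separate series, $\Phi_f=\Phi_g$. ∎

**Lemma 5.** *For suitable $K,H$, we have $[\varepsilon^j]\Phi_f\ne0$ for infinitely many negative $j$.*

*Proof.* Give $\varepsilon$ and each $x_i$ weight $1$. All terms of $B(f)$ and $C(f)$ have weight at least $d-1$. Let $\beta,\gamma\in\mathcal P$ be their components of weight $d-1$, evaluated at $\varepsilon=1$. The component of weight $d-2$ in $B(f)(t-f)^{-1}C(f)$ is
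$$\sum_w\psi_w\,\varepsilon^{d-2-|w|}w,\qquad\text{where }\psi=\beta(1-f_d)^{-1}\gamma .$$
It therefore suffices to arrange that $\psi$ is not a polynomial.

Write $\omega_0=\omega(0)$ and $v_0=v(0)$. For a row $\varphi$ of length $N$, the number $\varphi\beta(Y)v_0$ is the derivative of $X\mapsto\omega_0f_d(X)v_0$ at $Y$ in the direction $(K_i\varphi)_i$. These directions span $M_N(\mathbb C)^n$. The derivative in the direction $Y$ is $d\neq0$. So $\beta(Y)v_0\ne0$ for some $K$. Likewise $\omega_0\gamma(Y)\ne0$ for some $H$.

With these choices, the rational matrix function
$$z\mapsto\psi(zY)=\beta(zY)\big(1-z^df_d(Y)\big)^{-1}\gamma(zY)$$
has the nonzero residue $-d^{-1}\beta(Y)v_0\omega_0\gamma(Y)$ at $z=1$. So $\psi$ is not a polynomial. ∎

Let $\mathcal O\{\varepsilon\}$ consist of the series $q=\sum_{j\ge0}\varepsilon^jq^{(j)}$ such that $\|q^{(j)}\|_r\le\kappa^{j+1}$ for some $r,\kappa>0$ and all $j$. The sums defining $B(f)$ and $C(f)$ converge absolutely in $\|\cdot\|_r$ for small $r$, uniformly for small $\varepsilon$. By Cauchy's estimates, they lie in $\mathcal O\{\varepsilon\}$.

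For $0\le i<d$, define $\pi_i:\mathcal F[[\varepsilon]]\to\mathcal F$ by
$$\pi_i(q)=\sum_{l\ge0}q^{(i+dl)}f^l.$$
These maps have three properties:
$$\pi_i(\mathcal O\{\varepsilon\})\subseteq\mathcal O,\qquad \pi_i\big(q(t-f)\big)=0,\qquad q-\sum_{i<d}\varepsilon^i\pi_i(q)\in\mathcal F[[\varepsilon]](t-f).\tag{2}$$
The first holds because $\|\cdot\|_r$ is submultiplicative and $\|f\|_r\to0$ as $r\to0$. The second is immediate. The third follows by dividing each $t^l-f^l$ by $t-f$.

**Lemma 6.** *For every integer $\rho$, the sequence $([\varepsilon^{\rho-dm}]\Phi_f)_m$ lies in $\mathcal U_f$.*

*Proof.* By (2), $B(f)\equiv\sum_{i<d}\varepsilon^ib_i$ modulo $\mathcal F[[\varepsilon]](t-f)$, with $b_i\in\mathcal O$. Symmetrically, $C(f)\equiv\sum_{j<d}\varepsilon^jc_j$ modulo $(t-f)\mathcal F[[\varepsilon]]$, with $c_j\in\mathcal O$. Hence
$$\Phi_f-\sum_{i,j<d}\ \sum_{l\ge0}\varepsilon^{i+j-d(l+1)}\,b_if^lc_j\in\mathcal F[[\varepsilon]].$$
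For large $m$, the coefficient in question is therefore the finite sum of the terms $b_if^{m-1+(i+j-\rho)/d}c_j$ over $i+j\equiv\rho\pmod d$. ∎

**Proof of Theorem A(ii).** The reverse implication is standard. Suppose the spectra agree near $0$. After subtracting $f(0)=g(0)$, we may assume that both germs vanish at $0$ and that $f\ne0$.

For every large $k$, applying [BV] to $f_d$ gives arbitrarily small tuples at which $f$ has $k$ distinct eigenvalues. The characteristic polynomials of $f$ and $g$ agree near those tuples, and hence near $0$. Padding with zero blocks gives the same conclusion for all $k$.

The orders of $f$ and $g$ are equal. Otherwise, scaling would show that the lowest part of the germ of smaller order has only nilpotent values, contrary to [BV].

Lemmas 4–6 now give $\mathcal U_f\cap\mathcal U_g\ne0$. By Lemma 3, $fa=ag$ for some nonzero $a\in\mathcal O$. Choose $a$ of least order. If $\operatorname{ord}a\ge d$, Lemma 1 gives $a=fa'$ with $a'\in\mathcal O$. Then $fa'=a'g$, contradicting minimality. So $\operatorname{ord}a<d$, and Lemma 1 gives $f=ab$ with $b\in\mathcal O$. Finally, $aba=ag$ gives $g=ba$. ∎

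## 4. Pointwise similar germs

The next lemma is a variant of Cohn's centralizer theorem for power series [Co].

**Lemma 7.** *Let $0\ne g\in\mathcal F$ with $g(0)=0$, and put*
$$\mathcal C=\{p\in\mathcal F:g^mp\in\mathcal Fg^m\text{ for all }m\}.$$
*Then $\mathcal C=\mathbb C[[z]]$ for some $z\in\mathcal F$ with $z^r=g$, $r\ge1$.*

*Proof.* The ideals $\mathcal Fg^m$ are closed, because orders add. So $\mathcal C$ is a closed subalgebra containing $g$. For $p\in\mathcal C$, write $g^mp=p^{[m]}g^m$. Then $p^{[m]}$ has the same order as $p$. It lies in $\mathcal C$, since $g^lp^{[m]}=p^{[l+m]}g^l$.

Let $p,q\in\mathcal C$ be nonzero, with $\operatorname{ord}p\ge\operatorname{ord}q$. For large $m$, Lemma 1(a) gives $g^m\in\mathcal Fp\cap\mathcal Fq$. A second application gives $p=hq$ with $h\in\mathcal F$. For any $m$, the same reasoning gives $p^{[m]}=h'q^{[m]}$. Then
$$g^mhq=h'q^{[m]}g^m=h'g^mq.$$
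Cancelling $q$ shows that $h\in\mathcal C$.

Choose $z\in\mathcal C$ of least positive order. Every $p\in\mathcal C$ has the form $p(0)+hz$ with $h\in\mathcal C$. Iterating gives $\mathcal C=\mathbb C[[z]]$. Thus $g$ is $z^r$ times a unit of $\mathbb C[[z]]$. Absorb an $r$-th root of this unit into $z$. ∎

**Lemma 8.** *If $z\in\mathcal F$, $z(0)=0$, and $z^r\in\mathcal O$ for some $r\ge1$, then $z\in\mathcal O$.*

*Proof.* Assume $z\ne0$, and apply the construction of Section 3 to $f=z^r$. The matrix $z(Y_\varepsilon)$ over $\mathbb C[[\varepsilon]]$ commutes with $f(Y_\varepsilon)$, whose eigenvalue $t$ is simple. So $\omega z(Y_\varepsilon)=\mu\omega$ with $\mu^r=\varepsilon^d$. Thus $\mu$ is a constant multiple of $\varepsilon^{\operatorname{ord}z}$.

If $\omega p(Y_\varepsilon)=\nu\omega$, the definition of $B$ gives $B(pq)=B(p)q+\nu B(q)$. Applying this to $zf=fz$ yields
$$B(f)(\mu-z)=B(z)(t-f).$$
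Apply $\pi_0$. Since $z$ commutes with $f$, (2) gives
$$\pi_0(B(f))\,z=\pi_0(\mu B(f))\in\mathcal O.$$
The element $\pi_0(B(f))\in\mathcal O$ has degree $d-1$ part $\sum_i(\omega(0)K_i)L_{x_i}f_d$. This is nonzero for suitable $K$. Lemma 1(b) now gives $z\in\mathcal O$. ∎

**Proof of Theorem A(iii).** Conjugate germs are similar near $0$. Conversely, assume equal spectra near $0$ and similarity on nilpotent tuples. By (ii), we may subtract a constant and assume that $f=ab$ and $g=ba$ are nonzero and vanish at $0$.

For every $m$, the germs $f^m,g^m$ have equal ranks on nilpotent tuples. By (i), the closed affine space
$$\{u\in\mathcal F:u(0)=1,\ f^mu\in\mathcal Fg^m\}$$
is nonempty. These spaces decrease with $m$: apply Lemma 1(a) to an equation $f\cdot(f^mu)=(u'g)\cdot g^m$. Lemma 2 gives a formal unit $u$ in all of them.

Since $g^mbu=bf^mu$, we have $bu\in\mathcal C$. By Lemma 7, $bu$ commutes with $g$. Therefore $bfu=gbu=bug$, and so $fu=ug$.

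Also $fa=ag$, so $u^{-1}a$ commutes with $g$ and lies in $\mathcal C$. Write $u^{-1}a=\chi(z)z^j$ with $\chi(0)\ne0$. The unit $\tilde u=u\chi(z)$ satisfies $f\tilde u=\tilde ug$ and $\tilde uz^j=a\in\mathcal O$. By Lemma 8, $z\in\mathcal O$. By Lemma 1(b), $\tilde u\in\mathcal O$. ∎

## 5. Norms

Norm rigidity is already visible on a single similarity orbit. Step 3 below adapts the use of conjugation and traces in [KV].

**Proposition 9.** *Let $A,B\in M_k(\mathbb C)$, and suppose the minimal polynomial of $A$ has degree at least $3$. If $\|SAS^{-1}\|=\|SBS^{-1}\|$ for all $S$ near $I$, then $B=\zeta A$ with $|\zeta|=1$.*

*Proof.* Put $H=S^*S$. The common squared norm is a continuous function $s(H)$ on an open set $\mathcal N$ of positive definite matrices. This set is Zariski dense in $\mathrm{GL}_k(\mathbb C)$. We have
$$s(H)=\max_{v\ne0}\frac{(Av)^*H(Av)}{v^*Hv}.$$
The maximizers are the nonzero solutions of $A^*HAv=s(H)Hv$. In particular, $s(H)$ is a root of
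$$p_A(H,s)=\det(s-H^{-1}A^*HA)\in\mathbb C[\mathrm{GL}_k][s].$$

*Step 1: factorization of $p_A$, for any nonscalar $A$.* Let $\Gamma$ be the set of $(H,v,s)\in\mathrm{GL}_k\times\mathbb C^k\times\mathbb C^\times$ such that $v,Av$ are independent and $A^*HAv=sHv$. For fixed $(v,s)$, this equation prescribes $Hv$ in terms of $H(Av)$. So $\Gamma$ is open in a vector bundle over an irreducible base, and is irreducible. Every such pair $(v,s)$ occurs: choose $H(Av)$ to be a nonzero vector that is not an eigenvector of $A^*$.

Let $Z$ be the closure of the image of $\Gamma$ in $\mathrm{GL}_k\times\mathbb C$. It is irreducible, it lies in $\{p_A=0\}$, and $s$ is nonconstant on it. At any other zero of $p_A$, either $s=0$ or a solution $v$ is an eigenvector of $A$. Then $s$ belongs to the finite set
$$\Sigma=\{0\}\cup\{\alpha\bar\beta:\alpha,\beta\text{ eigenvalues of }A\}.$$
Consequently
$$p_A=q_A^{m_A}\prod_j(s-c_j),\qquad m_A\ge1,\quad c_j\in\Sigma,\tag{3}$$
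where $q_A$ is monic in $s$ and irreducible, with zero set $Z$.

*Step 2: $q_A=q_B$.* Fix an eigenvalue $\alpha$ of $A$ of largest modulus and an eigenvector $v$ for it. Always $s(H)\ge|\alpha|^2$ and $s(H)>0$. If $s(H)=|\alpha|^2$, then $v$ is a maximizer, so $(A^*-\bar\alpha)Hv=0$. This is a nontrivial linear condition on $H$. Hence $s(H)\notin\Sigma$ on a dense subset of $\mathcal N$. By continuity, $q_A(H,s(H))=0$ throughout $\mathcal N$.

If $s(H)$ were a constant $c$, then $s-c$ would divide $q_A$, which is impossible. So $B$ is nonscalar, and the same reasoning gives $q_B(H,s(H))=0$. The resultant of $q_A$ and $q_B$ vanishes on $\mathcal N$, hence identically. Irreducibility gives $q_A=q_B$.

*Step 3: $B$ is an affine function of $A$.* Let $A_0,B_0$ be the traceless parts of $A,B$. Comparing sums of roots in (3) shows that
$$m_B\operatorname{tr}(H^{-1}A_0^*HA_0)-m_A\operatorname{tr}(H^{-1}B_0^*HB_0)$$
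is constant on $\mathrm{GL}_k$. Averaging over unitaries shows that the constant is $0$. By Burnside's theorem, conjugations span $\operatorname{End}(\mathfrak{sl}_k)$. Therefore $m_BA_0^*\otimes A_0=m_AB_0^*\otimes B_0$, and $B=\gamma A+\lambda I$ with $\gamma\ne0$.

*Step 4: the constants.* By the hypothesis on $A$, the vectors $v,Av,A^2v$ are independent on a dense Zariski open subset of $\Gamma$. Its image contains a dense open subset of $Z$, and $\dim Z=k^2$. So for $H$ outside a proper subvariety, every root of $q_A(H,\cdot)$ is simple and admits such a vector $v$.

Choose such an $H\in\mathcal N$ and such a maximizer $v$ for $A$. Let $w$ be a maximizer for $B$, and normalize $v^*Hv=w^*Hw=1$. The function $s(\cdot)$ is differentiable at $H$, because it is a continuous simple root. The nonnegative function
$$H'\mapsto s(H')\,v^*H'v-(Av)^*H'(Av)$$
vanishes at $H$. Hence $ds(\Delta)=(Av)^*\Delta(Av)-s(H)v^*\Delta v$ for hermitian $\Delta$. The same holds for $B,w$, so
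$$(Av)(Av)^*-s(H)vv^*=(Bw)(Bw)^*-s(H)ww^*.\tag{4}$$
The left side has range $\operatorname{span}(v,Av)$. Thus $w,Bw$ span this plane, and by Step 3 it contains $Aw$. Independence of $v,Av,A^2v$ forces $w$ to be a multiple of $v$. The normalization makes the multiple unimodular.

Now (4) gives $Bv=\zeta Av$ with $|\zeta|=1$. Hence $\gamma=\zeta$ and $\lambda=0$. ∎

**Proof of Theorem B.** Suppose $f$ is not quadratic. The minimal polynomial of a direct sum is the least common multiple of those of its summands. So some $f(X_0)$ has minimal polynomial of degree at least $3$. For any $X$, apply Proposition 9 at $X_0\oplus X$. It gives
$$g(X_0)\oplus g(X)=\zeta\big(f(X_0)\oplus f(X)\big).$$
Since $f(X_0)\ne0$, the constant $\zeta$ does not depend on $X$. ∎

**Proof of Theorem A(iv).** The reverse implication and the case of two constants are clear, so assume equal norms and let $f$ be nonconstant. Then $f$ satisfies no nonzero scalar polynomial, because $\mathcal F$ is a domain. Nilpotent tuples separate series, so $f$ is not quadratic on the set of nilpotent tuples. Each of these is similar to a tuple around which the norms agree. The preceding proof therefore gives $g=\zeta f$ on nilpotent tuples, and hence in $\mathcal O$. ∎

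**Consequences.** Nonconstant elements of the free skew field are transcendental over $\mathbb C$. So Theorem B applies to polynomials and rational functions.

Next, let $\Omega$ be an open nc set that has connected levels and contains a scalar point. Operator space balls and open matrix convex sets are examples. A quadratic analytic nc function on $\Omega$ has constant Taylor series at that point, so it is constant. Thus *analytic nc functions on $\Omega$ with equal pointwise norms always differ by a unimodular constant.*

**Sharpness.** Let $\Omega$ consist of the $2m\times2m$ matrices, $m\ge1$, with $m$ eigenvalues inside and $m$ outside the unit circle. Let $e(X)$ be the Riesz projection for the inner eigenvalues. Every idempotent matrix $P\ne0,I$ satisfies $\|P\|=\|I-P\|$. So $e$ and $1-e$ have equal norms but are not proportional.

## 6. Invertibility on Hilbert space

### Wide subcategories

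A full subcategory of modules is *wide* if it is closed under kernels, cokernels and extensions. We use two wide categories $\mathcal T$ of modules over hereditary algebras. In both, objects have finite length in $\mathcal T$ and Hom spaces are finite-dimensional.

1. The finite-dimensional representations $(T_0,\dots,T_n:V^1\to V^2)$ of the Kronecker quiver with $n+1$ arrows.
2. Cohn's torsion modules over $\mathcal P$, that is, the modules presented by full square matrices. They include $M(f)=\mathcal P/\mathcal Pf$ for $f\ne0$. Chains of subobjects of $M(f)$ correspond to factorizations $f=b_1\cdots b_\ell$, with successive quotients $M(b_i)$. See [Co, §3.2 and Theorem 5.8.5].

For $M\in\mathcal T$, let $\langle M\rangle$ be the smallest wide subcategory containing $M$. Let $S_1,\dots,S_r$ be the distinct composition factors of $M$ *in the abelian category $\langle M\rangle$*. Its objects with only these composition factors form a wide subcategory containing $M$. So $S_1,\dots,S_r$ are all its simple objects. By Schur's lemma, $\operatorname{Hom}(S_i,S_j)=\delta_{ij}\mathbb C$.

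For an arbitrary module $V$, write $M\perp V$ if $\operatorname{Hom}(M,V)=\operatorname{Ext}^1(M,V)=0$. Part (a) below is standard [GL].

**Lemma 10.** (a) *For every $V$, the category $\{M\in\mathcal T:M\perp V\}$ is wide.*

(b) *If $N\in\mathcal T$ is not in $\langle M\rangle$, there is a nonzero $S_0\in\langle M\oplus N\rangle$ with $\operatorname{Hom}(S_j,S_0)=0$ for $1\le j\le r$.*

(c) *If $V$ contains this $S_0$ and $S_j\perp V$ for $1\le j\le r$, then $M\perp V$ but $N\not\perp V$.*

*Proof.* (a) Let $I$ be the image of a map between two such objects. Then $\operatorname{Hom}(I,V)=0$ because $I$ is a quotient of the first. By heredity, $\operatorname{Ext}^1(I,V)=0$ because $I$ is a submodule of the second. The long exact sequence now handles kernels, cokernels and extensions.

(b) Choose $B$ of least length in $\langle M\oplus N\rangle$ outside $\langle M\rangle$. If all $\operatorname{Hom}(S_j,B)$ vanish, take $S_0=B$. Otherwise, let $\phi:S_j\to B$ be nonzero. If $\phi$ were injective, minimality would put its cokernel, and hence $B$, in $\langle M\rangle$. So $S_0=\ker\phi$ is a nonzero proper submodule of $S_j$. A nonzero map $S_i\to S_0$ would give a nonzero noninvertible map $S_i\to S_j$, which is impossible.

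(c) By (a), $M\perp V$. If also $N\perp V$, then $S_0\perp V$, contrary to $0\neq S_0\subseteq V$. ∎

The main step is to construct such a $V$ with bounded operators. We use shifts on path spaces, of the kind familiar from Cuntz–Krieger algebras.

**Lemma 11.** *Let $S_0,\dots,S_r$ be finite-dimensional Kronecker representations with $\operatorname{Hom}(S_j,S_i)=\delta_{ij}\mathbb C$ for $j\ge1$ and $i\ge0$. There is a representation $V\supseteq S_0$, by bounded operators between separable Hilbert spaces, with $S_j\perp V$ for all $j\ge1$.*

*Proof.* For representations $S=(S_\alpha)$ and $V=(T_\alpha)$, the standard projective resolution identifies $\operatorname{Hom}(S,V)$ and $\operatorname{Ext}^1(S,V)$ with the kernel and cokernel of
$$d_{S,V}:\operatorname{Hom}_{\mathbb C}(S^1,V^1)\oplus\operatorname{Hom}_{\mathbb C}(S^2,V^2)\to\operatorname{Hom}_{\mathbb C}(S^1,V^2)^{n+1},$$
$$(\phi,\psi)\mapsto(T_\alpha\phi-\psi S_\alpha)_{\alpha=0}^n.$$
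For $j\ge1$ and $i\ge0$, choose elements $\eta_e$ representing a basis of $\operatorname{coker}d_{S_j,S_i}$. Regard each index $e$ as an arrow $j\to i$ of a finite directed graph. No arrow leaves $0$.

Let $\mathcal H_j$ have as orthonormal basis the finite paths from $j$ to $0$. Thus $\mathcal H_0=\mathbb C$. For $e:j\to i$, let $W_e:\mathcal H_j\to\mathcal H_i$ delete the first arrow of paths starting with $e$ and kill the other paths. For $j\ge1$, the map
$$(W_e)_e:\mathcal H_j\longrightarrow\bigoplus_i\bigoplus_{e:j\to i}\mathcal H_i\tag{5}$$
is unitary. For a scalar $\tau$, define $V$ by
$$V^a=\bigoplus_iS_i^a\otimes\mathcal H_i\quad(a=1,2),\qquad T_\alpha=\bigoplus_iS_{i,\alpha}\otimes1+\tau\sum_e\eta_{e,\alpha}\otimes W_e.$$
These operators are bounded, and $S_0\otimes\mathcal H_0$ is a subrepresentation.

Fix $j\ge1$. Then $d_{S_j,V}=D_0+\tau D_1$, where $D_0=\bigoplus_id_{S_j,S_i}\otimes1$. The operator $D_0$ has closed range and kernel $\mathrm{id}_{S_j}\otimes\mathcal H_j$. Moreover,
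$$D_1(\mathrm{id}_{S_j}\otimes h)=\sum_{e\text{ leaving }j}\eta_e\otimes W_eh.$$
So the map $\ker D_0\to\operatorname{coker}D_0$ induced by $D_1$ is the isomorphism (5).

Split the domain as $(\ker D_0)^\perp\oplus\ker D_0$ and the target as $\operatorname{ran}D_0\oplus(\operatorname{ran}D_0)^\perp$. Then
$$d_{S_j,V}=\begin{pmatrix}1&0\\0&\tau\end{pmatrix}\begin{pmatrix}D+\tau P&\tau Q\\ Q'&U\end{pmatrix},$$
with $D$ and $U$ invertible. The second factor is invertible at $\tau=0$, and hence for small $\tau$. Any sufficiently small $\tau\ne0$ works for all $j$. ∎

### Proof of Theorem C

**Equivalence of (a) and (b), for matrices $F,G$.** Clearly (b) implies (a). Assume (a).

By Higman's linearization [Co, §5.8], adding an identity block and performing elementary row and column operations makes a polynomial matrix affine linear. These operations do not affect invertibility of its values. So assume $F=F_0+\sum_iF_ix_i$, and likewise for $G$.

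For a Kronecker representation $V$, the map $\sum_{\alpha=0}^nF_\alpha\otimes T_\alpha$ is $\operatorname{Hom}(\sigma,V)$ for a fixed map $\sigma$ between finite-dimensional projective representations. By heredity, $\ker\sigma$ splits off. So this map is bijective exactly when $M_F\perp V$, where $M_F=\operatorname{coker}\sigma\oplus\ker\sigma$. Define $M_G$ in the same way, and let $M_1$ correspond to the map $T_0$.

Suppose $M_G\notin\langle M_1\oplus M_F\rangle$. Lemmas 10 and 11 give a nonzero Hilbert space representation $V$ with $M_1\oplus M_F\perp V$ and $M_G\not\perp V$. Then $T_0$ has a bounded inverse. For $X_i=T_0^{-1}T_i$, the operator $F(X)$ is invertible and $G(X)$ is not. After tensoring with the identity on $\ell^2$, this contradicts (a).

Thus $M_G\in\langle M_1\oplus M_F\rangle$. Applying Lemma 10(a) to the representation $(1,X_1,\dots,X_n)$ on an arbitrary vector space proves (b).

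**Blocks are well defined.** From now on, work with $\mathcal P$-modules. A composition series of $M(f)$ in $\langle M(f)\rangle$, say of length $\ell_0$, gives an orthogonal factorization of $f$.

Let $f=b_1\cdots b_\ell$ be any orthogonal factorization. Ringel's simplification theorem [Ri, §1.2] says that the modules filtered by the $M(b_i)$ form a wide subcategory $\mathcal W$ whose simple objects are the $M(b_i)$. This category contains $\langle M(f)\rangle$. So our composition series refines to one in $\mathcal W$, of length $\ell$. Therefore $\ell\ge\ell_0$, and in case of equality the factors agree by the Jordan–Hölder theorem.

Thus the blocks of $f$ correspond exactly to the simple objects $S_1,\dots,S_r$ of $\langle M(f)\rangle$. In particular, (c) is equivalent to $M(g)\in\langle M(f)\rangle$.

**Equivalence of (b) and (c).** This algebraic step follows the theory of universal localization of hereditary rings [Sc]. We include the argument.

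If $V$ is the module given by an operator tuple $X$, then $M(f)\perp V$ exactly when $f(X)$ is bijective. So Lemma 10(a) gives (c)⇒(b).

If (c) fails, take $S_0$ from Lemma 10(b) and put $V_0=S_0$. Inductively form the universal extension
$$0\to V_k\to V_{k+1}\to\bigoplus_{j=1}^rS_j\otimes_{\mathbb C}\operatorname{Ext}^1(S_j,V_k)\to0.$$
By construction, its connecting map for $\operatorname{Hom}(S_j,-)$ is the identity of $\operatorname{Ext}^1(S_j,V_k)$. Hence $\operatorname{Hom}(S_j,V_{k+1})=0$, and the map $\operatorname{Ext}^1(S_j,V_k)\to\operatorname{Ext}^1(S_j,V_{k+1})$ is zero.

Each $S_j$ has a resolution by finitely generated free modules, so both functors commute with directed unions. Thus $S_j\perp\bigcup_kV_k$ for all $j\ge1$. By Lemma 10(c), (b) fails.

**Spectra.** By the equivalences just proved, $f$ and $g$ have equal spectra on all bounded tuples exactly when $\langle M(f-\lambda)\rangle=\langle M(g-\lambda)\rangle$ for all $\lambda$. These categories are determined by their simple objects, which are the blocks. ∎

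Only finitely many $\lambda$ need checking. Operator isospectral polynomials are isospectral on matrices, so they are joined by a finite chain of elementary moves [SV, Theorem 4.1]. A move $\lambda+ab\mapsto\lambda+ba$ preserves operator spectra away from $\lambda$. Given any such chain, it therefore suffices to compare blocks at its constants.

For example, $M(xy)$ and $M(yx)$ are nonisomorphic and have only scalar endomorphisms. So $xy$ and $yx$ have different blocks. In contrast, invertibility of either $xy^2x$ or $yx^2y$ forces invertibility of $x$ and $y$, so both have the blocks $x,y$. This accounts for the two examples in [SV, §4.2].

## References

[AKKN] A. Alekseev, N. Kawazumi, Y. Kuno, F. Naef, *Goldman–Turaev formality implies Kashiwara–Vergne*, Quantum Topol. 11 (2020).

[Bo] K. Bongartz, *A generalization of a theorem of M. Auslander*, Bull. London Math. Soc. 21 (1989).

[BV] M. Brešar, J. Volčič, *Matrix evaluations of noncommutative rational functions and Waring problems*, Selecta Math. 31 (2025).

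[Co] P. M. Cohn, *Free Ideal Rings and Localization in General Rings*, Cambridge University Press, 2006.

[GL] W. Geigle, H. Lenzing, *Perpendicular categories with applications to representations and sheaves*, J. Algebra 144 (1991).

[KV] I. Klep, J. Volčič, *Commutators in free skew fields*, arXiv:2611.13357.

[KVV] I. Klep, V. Vinnikov, J. Volčič, *Local theory of free noncommutative functions: germs, meromorphic functions and Hermite interpolation*, arXiv:1905.13303.

[Ri] C. M. Ringel, *Representations of K-species and bimodules*, J. Algebra 41 (1976).

[Sc] A. Schofield, *Universal localisations of hereditary rings*, preprint, 2007.

[Sh] E. Shamovich, *Similarity preserving noncommutative maps*, arXiv:2611.28428.

[SV] E. Shamovich, J. Volčič, *Global structure behind pointwise equivalences of noncommutative polynomials*, arXiv:2505.07469.

[Vo] J. Volčič, *Free Bertini's theorem and applications*, Proc. Amer. Math. Soc. 148 (2020).
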